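\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Contact compactifications of projectivised nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rque}{Remark}[section]
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\t{{\mathfrak t}}
\def\sl{{\mathfrak{sl}}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}

\begin{document}
\maketitle

\begin{abstract}
Fu proved that a projective contact resolution of a projectivised
nilpotent orbit closure $\P(\overline O)$ is either the normalization
or a projectivised Springer map. We show that the morphism to
$\P(\overline O)$ need not be given. If $\dim\P(O)=2n+1$, then every
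projective contact manifold which contains $\P(O)$, minus a subvariety
of dimension less than $n$, as a contact open subset is a contact
resolution. No group action is assumed, and the bound $n$ is sharp.
Projectivity is not needed if the boundary of $O$ has codimension at
least four, or if the group action extends. In particular all
complex-analytic contact resolutions are projective.
\end{abstract}

\section{Introduction}

Let $O$ be a nilpotent orbit of dimension $2n+2\geq4$ in a semi-simple
complex Lie algebra $\g$, let $G$ be the simply connected group of
$\g$, and let $\widetilde O$ be the normalization of $\overline O$. The
symplectic form of $O$ has weight one under scalar multiplication, so
$\P(O)$ is a contact manifold. It is compact only for minimal orbits.
In the other cases one would like to know the compact contact manifolds
which contain it.

Fu (\cite{F2}, Theorem 4.5) found those which are projective and
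dominate $\P(\overline O)$. Such a contact resolution is either
$\P(\widetilde O)$ or the projectivisation of a birational Springer map
$T^*(G/P)\to\overline O$. His proof combines the structure theorem for
projective contact manifolds \cite{KPSW} with his classification of
symplectic resolutions \cite{F1}. Later work treats
$\mathbb Q$-factorial terminalizations (see \cite{N2}), other cones
\cite{BF} and general singular contact varieties \cite{Sm}. These
results start from a morphism to the singular variety. Fano contact
manifolds are now known to be homogeneous (\cite{OA}, \cite{HLW}, see
also \cite{F3}). This does not decide which of the manifolds
$\P(T^*M)$, with $M$ arbitrary, contain $\P(O)$, and we shall not use it.

Our purpose is to remove the morphism from the hypotheses. Let
$\Sigma\subset\P(O)$ be a closed algebraic subset of dimension less
than $n$, possibly empty. Let $Z$ be a compact complex contact manifold
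which compactifies $\P(O)\setminus\Sigma$, in the sense of Section 3.
Suppose that one of the following holds:

(i) $Z$ is K\"ahler;

(ii) $\overline O\setminus O$ has codimension at least $4$, or $n=1$;

(iii) the vector fields defined by $\g$ extend holomorphically to $Z$.

\noindent
We prove (Theorem \ref{main}) that $Z$ is then one of the contact
resolutions found by Fu. This fails for $\dim\Sigma=n$ whenever
$\overline O$ has a Springer resolution (Remark \ref{sharp}). Case (iii)
contains Fu's theorem without the projectivity assumption, and it
answers the question at the end of \cite{F2} (Corollary \ref{question}).
We have not been able to drop the conditions (i)--(iii) altogether
(Remark \ref{open}).

The main difficulty is that the moment map of $O$ could have poles on
$Z$. In Section 3 we exclude poles provided that the moment map has no
indeterminacy at finite distance. In Section 4 we exclude this
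indeterminacy for projective $Z$, by deforming to twisted cotangent
bundles. Neither step uses the group, so the extension theorem holds
for every singular contact Fano variety (Theorem \ref{proj}). Section 5
deals with projectivity.

Several ideas are borrowed. The symplectic stratification in Lemma
\ref{thin} is due to Kaledin \cite{Ka}, and Lemma \ref{count} adapts the
usual proof that symplectic resolutions are semi-small. Deforming a
symplectic birational map until no complete curve is left is a method
of Huybrechts \cite{Hu}, developed in the local setting by Kaledin and
Namikawa (see \cite{N1}). The quasi-projectivity argument in Lemma
\ref{qproj} is Sumihiro's \cite{Su}.

\section{Thin subsets}

In Sections 2--4, $X$ is a normal affine variety of dimension
$2N=2n+2\geq4$ with symplectic singularities and symplectic form
$\omega$. It has rational Gorenstein singularities \cite{B2}. We assume
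that $\C^*$ acts on $X$, contracts it to a point $o$, acts freely on
$X\setminus\{o\}$, and satisfies $\lambda^*\omega=\lambda\omega$. The
point $o$ is singular, since $\omega$ would otherwise have weight at
least two. The quotient $\P(X)=(X\setminus\{o\})/\C^*$ carries an ample
line bundle $L$, which is a contact line bundle on the smooth part. The
main example is $X=\widetilde O$ (see \cite{Pa}).

We use Kebekus' theorem (\cite{Ke}, Theorem 1.3): a regular form on the
smooth part of a klt variety can be pulled back by any morphism from a
smooth variety, even one with image in the singular locus. This
pull-back extends the usual one and is compatible with composition. It
has the following consequence.

\medskip
$(*)$ {\em Let an irreducible variety $Y$ map to two klt varieties, each
carrying such a form. If the two pull-backs agree at the general point
of $Y$, then they agree at the general point of every irreducible
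subvariety of $Y$.}
\medskip

\noindent
Indeed they agree on a resolution of $Y$, and each subvariety of $Y$ is
dominated by a subvariety of the resolution.

For an irreducible subvariety $S\subset X$, let $2r(S)$ be the rank of
$\omega|_S$ at a general point. A subvariety $S$ of a symplectic
manifold of dimension $2m$ satisfies
\begin{equation}\label{lin}
\dim S\leq m+r(S),
\end{equation}
with equality exactly when $S$ is coisotropic. We call a closed subset
$F\subset X$ {\em thin} if $\dim S\leq N+r(S)-1$ for every irreducible
$S\subset F$. Subsets of dimension less than $N$ are thin, and so are
finite unions of thin subsets. A thin subset has codimension at least
two, because divisors are coisotropic.

\begin{Lem}\label{thin}
The singular locus of $X$ is thin. If $X=\widetilde O$, then $\omega$ is
non-degenerate on every $G$-orbit, and $X\setminus O$ is thin.
\end{Lem}

\begin{proof}
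Let $\xi_f$ be the Hamiltonian vector field of $f\in\C[X]$, and let $S$
be a smooth locally closed subvariety preserved by its flow. The field
$\xi_f$ lifts to the functorial resolution of $X$, and the identity
$\omega(\cdot,\xi_f)=df$ holds there. The lift is tangent to the
components of the preimage of $S$. Restricting to a component which
dominates $S$, we see that the identity holds on $S$. So $\omega|_S$ is
non-degenerate if the differentials of such functions $f$ span $T^*S$.

This applies to the smooth parts of the iterated singular loci of $X$,
with $f$ arbitrary. It applies to the orbits in $\widetilde O$, with $f$
a linear function on $\g$. Now use (\ref{lin}) with $m<N$.
\end{proof}

\begin{Lem}\label{count}
Let $F\subset X$ be thin and let $Y$ be a symplectic manifold of
dimension $2N$. Let $C\subset Y\times F$ be an irreducible subvariety on
which the two symplectic forms agree, with generic rank $2r$. Then
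$\dim C\leq2N-1$. If equality holds, the projections $C_Y$ and $C_X$ of
$C$ have dimensions $N+r$ and $N+r-1$.
\end{Lem}

\begin{proof}
At a general point, $TC$ surjects onto $TC_Y$ and $TC_X$. So the forms
on these spaces have rank $2r$, and the kernel on $TC$ embeds in the sum
of the two other kernels. Hence
\[
\dim C\leq\dim C_Y+\dim C_X-2r\leq(N+r)+(N+r-1)-2r.\qedhere
\]
\end{proof}

\section{Contact compactifications}

Fix a thin $\C^*$-stable subset $F\subset X$ containing the singular
locus, and put $\Omega=(X\setminus F)/\C^*$. A {\em contact
compactification} of $\Omega$ is a compact connected complex contact
manifold $Z$, with a bimeromorphic map $\P(X)\dashrightarrow Z$ which
restricts on $\Omega$ to an open embedding preserving the contact
distributions. Such a $Z$ is Moishezon, hence an algebraic space
\cite{Ar}, and we treat it as such. We call $Z$ a {\em contact
resolution} if the inverse map $\pi:Z\to\P(X)$ is a morphism and
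$\pi^*L$ is the contact line bundle.

Let $\bar Z\subset T^*Z$ be the line bundle annihilating the contact
distribution. Let $\theta_Z$ be the tautological one-form on $\bar Z$;
it is zero at every point of the zero section $Z$. The form
$\omega_Z=d\theta_Z$ is symplectic on $\hat Z=\bar Z\setminus Z$. The
same construction for $\Omega$ gives back $X\setminus F$. So we have a
$\C^*$-equivariant symplectic open embedding
\[
j:X\setminus F\longrightarrow\hat Z .
\]
Let $\bar\Gamma\subset\bar Z\times X$ and $\Gamma\subset\hat Z\times X$
be the closures of its graph. By $(*)$, the forms $\omega_Z$ and
$\omega$ agree on every subvariety of $\bar\Gamma$.

\begin{Prop}\label{bounded}
$\Gamma$ does not meet $\hat Z\times\{o\}$, and $\bar\Gamma\to X$ is
proper.
\end{Prop}

\begin{proof}
Let $\cK\subset\hat Z\times X\times\C$ be the closure of
\[
\{(t\cdot j(x),x,t)\ :\ x\in X\setminus F,\ t\neq0\}.
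\]
For $t\neq0$, the fibre $\cK_t$ consists of the pairs $(z,x)$ with
$(z,tx)\in\Gamma$, and $\omega_Z=t\omega$ on it. The fibre $\cK_0$ lies
in $\hat Z\times F$, because $t\cdot j(x)$ tends to the zero section as
$t\to0$, locally uniformly on $X\setminus F$.

Suppose $(z,o)\in\Gamma$. Then $(z,o)\in\cK_t$ for all $t$, so $\cK_0$
is not empty. Take a component $C$ of $\{t=0\}$ in the normalization of
$\cK$; it has dimension $2N$. Near a general point of $C$ the
normalization is smooth, and $t=s^e$ for a local analytic coordinate
$s$. The equality $\omega_Z=s^e\omega$ holds on the level sets of $s$,
including $s=0$ by continuity. So the image $\Lambda$ of $C$ in $\hat Z$
is isotropic. Put $i=\dim\Lambda\leq N$.

Near a general point of $\Lambda$, choose Darboux coordinates $(q,p)$
such that $q_1,\dots,q_i$ are coordinates on $\Lambda$. Then
$(s,q_1,\dots,q_i)$ is a submersion near a general point of $C$, and
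$\omega_Z^{N-i+1}$ vanishes on its fibres. Therefore $\omega^{N-i+1}$
vanishes on the fibres with $s\neq0$, and by continuity on those with
$s=0$. A component of a general fibre of $C\to\Lambda$ thus maps
finitely onto a subvariety $S\subset F$ with
\[
\dim S=2N-i,\qquad r(S)\leq N-i .
\]
This contradicts the thinness of $F$.

Fix a Hermitian metric on the line bundle $\bar Z$. If $\bar\Gamma\to X$
is not proper, there are $(z_k,x_k)\in\bar\Gamma$ with $x_k$ bounded and
$\|z_k\|\to\infty$. Acting by $\|z_k\|^{-1}\in\C^*$ and passing to a
subsequence, we obtain a limit $(z,o)$ with $\|z\|=1$, which we have
just excluded.
\end{proof}

Let $\mu:\hat Z\dashrightarrow X$ be the inverse of $j$. Let
$D\subset\hat Z$ be the union of the polar divisors of the functions
$f\circ\mu$, where $f$ runs through generators of $\C[X]$. Then $\mu$ is
a morphism on $V=\hat Z\setminus D$. We put
\[
E=\Gamma\cap(D\times X),
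\]
so that $\Gamma\setminus E\simeq V$. Let $J$ be the closure of the image
of $E$ in $X$, and let $I$ be the image of $\bar\Gamma\cap(Z\times X)$.
Both are closed $\C^*$-stable subsets of $F$. By Proposition
\ref{bounded}, the morphism $\mu:V\to X$ is proper over
$X\setminus(I\cup J)$.

\begin{Lem}\label{IJ}
(i) $\dim I\leq N-1$.

(ii) Every component of $E$ has dimension $2N-1$, and its image in
$\hat Z$ has dimension at most $2N-2$.

(iii) The closure $S$ of its image in $X$ satisfies $\dim S=N+r(S)-1$ and
$1\leq r(S)\leq N-2$.

In particular $I\cup J$ has codimension at least $3$ in $X$.
\end{Lem}

\begin{proof}
The form $\omega_Z$ restricts to zero on the zero section, so $\omega$
vanishes on the components of $I$. Since $F$ is thin, (i) follows.

The set $E$ is locally defined in $\Gamma$ by one equation. At a general
point of any component of $D$, some $f\circ\mu$ tends to infinity, so no
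point of $\Gamma$ lies over it. This proves (ii).

Let $C$ be a component of $E$, let $S'\subset\hat Z$ and $S\subset X$ be
the closures of its images, and put $r=r(S)$. By Lemma \ref{count},
$\dim S'=N+r$ and $\dim S=N+r-1$. Hence $r\leq N-2$ by (ii). If $r=0$,
then $C=S'\times S$ for dimension reasons. But $S$ is closed and
$\C^*$-stable, so it contains $o$. This contradicts Proposition
\ref{bounded}.
\end{proof}

\begin{Prop}\label{flow}
If $E$ is empty, then $Z$ is a contact resolution of $\P(X)$.
\end{Prop}

\begin{proof}
We first show that $I=\{o\}$. Suppose that $w\in I$ and $w\neq o$. There
is a holomorphic arc $x(s)$ in $X$, with $x(0)=w$ and $x(s)\notin F$ for
$s\neq0$, such that $j(x(s))$ tends to a point of the zero section.
Since $\C^*$ acts freely on $X\setminus\{o\}$, there is a rational
function $h$ of weight one which is regular and non-zero at $w$. Let
$\phi_\tau$ be its Hamiltonian flow near $w$, and consider on a small
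bidisc the map
\[
\Psi(s,\tau)=j(\phi_\tau(x(s)))\in\bar Z .
\]
As $\bar\Gamma\to X$ is proper, $\Psi$ is meromorphic, with graph proper
over the bidisc. So $\Psi$ is holomorphic outside a discrete set, and
for each $s$ the map $\Psi(s,\cdot)$ extends to a holomorphic disc
$\gamma_s$ in $\bar Z$.

The function $h$ has weight one and is constant along its own flow. Hence
\[
\gamma_s^*\theta_Z=h(x(s))\,d\tau
\]
for $s\neq0$, and by continuity for $s=0$. The right side has no zero,
so $\gamma_s$ avoids the zero section. Thus
$(\gamma_s(\tau),\phi_\tau(x(s)))\in\Gamma$. Since $E$ is empty, all the
discs $\gamma_s$ lie in $V$. They are integral curves of the holomorphic
Hamiltonian vector field of $h\circ\mu$.

Choose a small $\tau_0$ such that $\Psi$ is holomorphic at $(0,\tau_0)$.
Then $\gamma_s(\tau_0)\to\gamma_0(\tau_0)$ as $s\to0$. Following the flow
for the time $-\tau_0$, we get
$j(x(s))=\gamma_s(0)\to\gamma_0(0)\in\hat Z$. This contradicts the choice
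of the arc.

By Proposition \ref{bounded}, $\mu$ maps $V$ into $X\setminus\{o\}$, and
we now know that this map is proper. So the open subset $V/\C^*$ of $Z$
is compact, and $V=\hat Z$. The equivariant morphism
$\hat Z\to X\setminus\{o\}$ of principal $\C^*$-bundles gives the
required contact resolution.
\end{proof}

\section{Projective compactifications}

We keep the notation of Section 3 and assume that $Z$ is projective. We
shall prove that $E$ is empty.

Since $F$ has codimension at least two, $\Omega$ contains a complete
curve. The contact line bundle has positive degree on it, so $K_Z$ is
not nef. By Theorem 1.1 and Proposition 2.14 of \cite{KPSW}, either $Z$
is Fano with $b_2=1$, or $Z$ is isomorphic to $\P(T^*M)$ with its
standard contact structure, for some projective manifold $M$. In the
first case every non-zero effective divisor meets our curve, so $D$ and
$E$ are empty. We may therefore assume that $\hat Z=T^*M\setminus M$.

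Take a very ample line bundle $A$ on $M$ and a basis $f_0,\dots,f_l$ of
its sections. Put $M_i=\{f_i\neq0\}$. Glue the varieties
$\cT^i=T^*M_i\times\C$, with points $(\eta_i,t)$, by
\[
\eta_k=\eta_i+t\,d\log(f_i/f_k).
\]
The result is a vector bundle $\cT$ on $M$, namely the extension of
$\cO_M$ by $\Omega^1_M$ defined by $c_1(A)$. We let $\C^*$ act on it by
scalars. The function $t$ has weight one, and $\{t=0\}=T^*M$. The
pull-backs $\omega_i$ to $\cT^i$ of the symplectic forms of $T^*M_i$
satisfy
\begin{equation}\label{glue}
\omega_k=\omega_i+dt\wedge d\log(f_i/f_k).
\end{equation}
There is no complete curve in $\cT\setminus T^*M$. Indeed such a curve
would map finitely to $M$, and the extension would split on its
normalization, although $A$ has positive degree there.

Replacing $A$ by a power does not change the bundle $\cT$. So we may
assume that $\cT^\vee\otimes A$ is generated by global sections
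$\sigma_1,\dots,\sigma_u$. We write $A$ also for its pull-back to $\cT$.
The $f_k$ and $\sigma_k$ are sections of it, of weights $0$ and $1$. The
ratios $f_k/f_i$ and $\sigma_k/f_i$ generate the coordinate ring of the
affine variety $\cT^i$.

\begin{Lem}\label{deform}
There is an affine klt variety $\cX$, with a $\C^*$-action contracting
it to a point and a function $t$ of weight one, such that $\{t=0\}=X$.
Moreover there are a $\C^*$-stable open subset $\cU\supset X\setminus F$,
whose complement has codimension at least two, and an equivariant \'etale
morphism $\psi:\cU\to\cT$ which commutes with $t$ and extends $j$.
\end{Lem}

\begin{proof}
Put $X'=X\setminus(I\cup J)$ and $V'=\mu^{-1}(X')\subset V$. The map
$V'\to X'$ is a resolution. The variety $X$ has rational singularities,
hence is Cohen--Macaulay, and $X\setminus X'$ has codimension at least
three. Therefore
\[
H^0(V',\cO)=\C[X],\qquad H^1(V',\cO)=0 .
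\]
The sheaf $\mu_*A$ on $X'$ is coherent and torsion-free of rank one, so it
embeds in $\cO_{X'}$. Thus $H^0(V',A)$ is a finitely generated graded
$\C[X]$-module.

Let $V_k$ be the open subscheme of $\{t^k=0\}\subset\cT$ with underlying
space $V'$. Taking inverse limits weight by weight, we define
\[
R=\bigoplus_d\varprojlim_k H^0(V_k,\cO)_d,\qquad
Q=\bigoplus_d\varprojlim_k H^0(V_k,A)_d .
\]
The exact sequences $0\to\cO_{V_{k-1}}\xrightarrow{t}\cO_{V_k}\to
\cO_{V'}\to0$ show that $t$ is a non-zero divisor on $R$ and $Q$, that
both gradings are bounded below, and that $Q/tQ\subset H^0(V',A)$. The
vanishing of $H^1(V',\cO)$ gives $R/tR=\C[X]$. It follows that $R$ is a
finitely generated, positively graded domain and that $Q$ is a finitely
generated $R$-module.

Put $\cX={\rm Spec}\,R$. Its Cartier divisor $X$ has rational Gorenstein
singularities. By \cite{El} the same holds for $\cX$ near $X$, and hence
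everywhere by the $\C^*$-action. In particular $\cX$ is klt. The natural
map $V_k\to{\rm Spec}\,R/t^kR$ is an isomorphism over $X\setminus F$,
because it is one modulo $t$ and both sides are flat over $\C[t]/(t^k)$.

Let $x\in X\setminus F$, and choose $i$ with $j(x)\in\cT^i$. The
localization of $H^0(V',A)$ at $x$ is free with basis $f_i$. As
$f_i\in Q$, the same holds for $Q/tQ$. By Nakayama's lemma, and because
$t$ is a non-zero divisor, $f_i$ is a basis of $Q_x$. So the ratios
$f_k/f_i$ and $\sigma_k/f_i$ are elements of $R_x$, homogeneous of
weights $0$ and $1$ as rational functions. Modulo each power $t^m$ they
are the coordinates of the inclusion of $V_m$ in $\cT$. They therefore
define a morphism $\psi$ from a neighbourhood of $x$ to $\cT^i$, which
commutes with $t$, extends $j$, and is an isomorphism on completed local
rings at $x$.

Since $Q$ has rank one, the rational map $\psi$ is independent of $x$ and
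$i$. It is equivariant. Let $\cU$ be the open set on which it is defined
and \'etale. Each component of $\cX\setminus\cU$ is $\C^*$-stable, so it
contains $o$, and it meets $\{t=0\}$ inside $F$. Its dimension is thus at
most $\dim F+1\leq\dim\cX-2$.
\end{proof}

Let $\cG\subset\cT\times\cX$ be the closure of the graph of $\psi$, and
let $\cG_0$ be its subset $\{t=0\}$.

\begin{Lem}\label{special}
$\cG_0$ is the closure of the graph of $j$ in $T^*M\times X$.
\end{Lem}

\begin{proof}
Any other component $C$ of $\cG_0$ has dimension $2N$ and lies in
$T^*M\times F$. By Lemma \ref{count}, it is enough to show that the
symplectic forms of $T^*M$ and $X$ would agree on $C$.

Let $\cY\to\cX$ be a small projective $\mathbb Q$-factorialization
(\cite{BCHM}, Corollary 1.4.3). The variety $\cY$ is klt and contains the
smooth variety $\cU$, with complement of codimension at least two. Its
divisor $\cY_0=\{t=0\}$ is irreducible and birational to $X$. Choose a
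resolution $\cG'$ of $\cG$ which maps to $\cY$, and a prime divisor
$C'\subset\cG'$ dominating $C$. Let $c$ be a general point of $C'$, and
let $y\in\cY_0$ be its image.

Let $H$ be the closure in $\cY$ of the divisor of $\psi^*f_0$. Near $y$
we have $mH={\rm div}(g)$ for some $m>0$ and some function $g$. On a
neighbourhood of $y$, consider the rational form
\[
\omega'=\psi^*\omega_0+\tfrac1m\,dt\wedge d\log g .
\]
On $\psi^{-1}(\cT^i)$ the function $g_i=g\cdot(f_i/f_0)^m$ is a unit, and
(\ref{glue}) gives
$\omega'=\psi^*\omega_i+\frac1m\,dt\wedge d\log g_i$. So $\omega'$ is
regular in codimension one, and Kebekus' theorem applies to it.

Choose $i$ such that $c$ lies over $\cT^i$, and write $t=s^e$ near $c$,
with $s$ a local equation of $C'$. The pull-backs of $\omega'$ and
$\omega_i$ are regular near $c$ and satisfy
$(\omega'-\omega_i)\wedge ds=0$. Hence $\omega'$ agrees on $C'$ with the
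symplectic form of $T^*M$. On the other hand $\omega'=j^*\omega_Z=\omega$
at the general point of $\cY_0$. By $(*)$, the forms $\omega'$ and
$\omega$ agree on the image of $C'$ in $\cY_0$, and therefore on $C'$.
\end{proof}

\begin{Prop}
The set $E$ is empty.
\end{Prop}

\begin{proof}
The map $\cG\to\cX$ is proper. Otherwise, rescaling as in the proof of
Proposition \ref{bounded} gives a point $(z,o)\in\cG$ with $z$ outside
the zero section of $\cT$. Here $t(z)=t(o)=0$, so $(z,o)\in\Gamma$ by
Lemma \ref{special}. This contradicts Proposition \ref{bounded}.

Over $\{t\neq0\}$ the fibres of $\cG\to\cX$ are complete subvarieties of
$\cT\setminus T^*M$, so they are finite. The divisor $\cG_0$ is
irreducible and birational to $X$. Thus the map from the normalization
$\widetilde\cG$ to $\cX$ contracts no divisor, and every prime divisor of
$\widetilde\cG$ meets $\cU$. It follows that $\widetilde\cG\to\cT$ is
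\'etale in codimension one.

A morphism from a normal variety to a smooth one which is \'etale in
codimension one is \'etale. This is purity of the ramification locus, in
Gabber's form, which requires no quasi-finiteness (\cite{St}, Tag 0EA4).
So $\cG\to\cT$ has finite fibres. Since $E\subset\cG$, Lemma \ref{IJ}(ii)
shows that $E$ is empty.
\end{proof}

Together with Proposition \ref{flow}, this gives the extension theorem.

\begin{Thm}\label{proj}
Let $X$ be as in Section 2, and let $F\subset X$ be a thin $\C^*$-stable
subset containing the singular locus. Every projective contact
compactification of $(X\setminus F)/\C^*$ is a contact resolution of
$\P(X)$.
\end{Thm}

\section{Contact resolutions}

We return to $X=\widetilde O$. Discarding trivial factors, we write
$\g=\g_1\oplus\dots\oplus\g_k$ and $O=O_1\times\dots\times O_k$, with
$\g_i$ simple and $O_i\neq0$. Fix a Borel subgroup $B=TU$ of $G$, and let
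$e_i$ be a highest root vector of $\g_i$.

Let $\pi:Z\to\P(\overline O)$ be a contact resolution, not assumed to be
projective. The linear functions on $\g$ give sections of the contact
line bundle, hence contact vector fields on the compact manifold $Z$.
They integrate to an action of $G$ on $Z$ and $\hat Z$, with moment map
$\mu:\hat Z\to\overline O\setminus\{0\}\subset\g$. This holomorphic action
is rational, hence algebraic. The fibres of $\mu$ are isotropic, since
$\omega_Z$ is pulled back from $\widetilde O$.

\begin{Lem}\label{finite}
The group $U$ has finitely many fixed points in $\mu^{-1}(e_i)$.
\end{Lem}

\begin{proof}
Write $e=e_i$. Let $\beta$ be its root, let $f$ be a root vector for
$-\beta$, and let $T'\subset T$ be the identity component of $\ker\beta$.
The centralizer of $T'$ in $\g$ is $\t'\oplus\sl_2$, where $\sl_2$ is
generated by $e$ and $f$. Its nilpotent elements lie in $\sl_2$.

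The fixed locus $\hat Z^{T'}$ is symplectic. The restriction of $\mu$ to
it is a moment map for $SL_2$, with values in the two-dimensional orbit
of $e$. So the $SL_2$-orbits in $\hat Z^{T'}$ are symplectic surfaces.
The fibres of this restriction are smooth, and their tangent spaces are
the symplectic orthogonals of the orbits. The fibres are thus both
symplectic and isotropic. Hence $T'$ has finitely many fixed points in
$\mu^{-1}(e)$.

It remains to show that a $U$-fixed point $v\in\mu^{-1}(e)$ is fixed by
$T'$. Its stabilizer contains $U$, so it is horospherical and normalized
by $T$. Its Lie algebra $\h$ satisfies $\h\cap\t\subset\t'$. If this
inclusion is strict, there is a non-zero $y\in\t'$ orthogonal to $\h$ for
the Killing form. The image of $d\mu_v$ is $\h^\perp$, so there is an arc
of nilpotent elements $x(\tau)=e+\tau y+\tau^2x_2(\tau)$, with $x_2$
holomorphic. The weights of the coroot $\beta^\vee$ on $\g$ lie between
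$-2$ and $2$, and the space of weight $-2$ is $\C f$. Therefore
\[
\lim_{\lambda\to0}\lambda^{-2}\,{\rm Ad}(\beta^\vee(\lambda))\,x(\lambda^2)
=e+y+cf
\]
for some $c\in\C$. This is a nilpotent element of $\t'\oplus\sl_2$ outside
$\sl_2$, a contradiction.
\end{proof}

\begin{Lem}\label{qproj}
Let $Z_i\subset Z$ be the open set where the $\g_i$-component of $\mu$ is
non-zero. Then $Z_i$ is quasi-projective.
\end{Lem}

\begin{proof}
Choose a regular dominant cocharacter $\chi$ of $T$ whose highest weight
space on $\g$ is $\C e_i$. Let $z$ be a $B$-fixed point of
$\pi^{-1}([e_i])$, and linearize the action of $\chi$ near $z$. Let $w$
be the largest weight on $T_zZ$, and let $\Delta$ be a coordinate disc of
weight $w$.

Suppose $w\geq0$. Consider the vector field of a positive root vector, of
$\chi$-weight $a>0$. Its component along a coordinate of weight $w'$
vanishes at $z$ and is homogeneous of weight $w'-a<w$. So it vanishes on
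$\Delta$, and $U$ fixes $\Delta$ pointwise. The points of $\Delta$ are
either fixed by $\chi(\lambda)$ or tend to $z$ as $\lambda\to0$. All
weights on $T_{[e_i]}\P(\g)$ are negative, so $\pi(\Delta)=[e_i]$. This
contradicts Lemma \ref{finite}.

Thus all weights on $T_zZ$ are negative. By the Bia\l ynicki-Birula
decomposition (see \cite{Dr} for algebraic spaces), the points tending
to $z$ as $\lambda\to\infty$ form a Zariski open affine subset $Z^0$. Two
such subsets must meet, so $z$ is the only $B$-fixed point over $[e_i]$.

The closure of any $G$-orbit in $Z_i$ meets $\pi^{-1}([e_i])$. By Borel's
fixed point theorem it contains $z$. Hence $Z_i\subset G\cdot Z^0$. The
complement of $Z^0$ in the smooth variety $G\cdot Z^0$ is a divisor. Its
$G$-translates are linearly equivalent, and their complements form an
affine cover. So this divisor is ample.
\end{proof}

\begin{Prop}\label{auto}
Every contact resolution of $\P(\overline O)$ is projective.
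\end{Prop}

\begin{proof}
If $k=1$, then $Z=Z_1$. Let $k\geq2$. By homogeneity, the part of $\hat Z$
over $\overline{O_i}\times\prod_{l\neq i}O_l$ is a fibre bundle over
$\prod_{l\neq i}O_l$. Its fibre $Y_i$ is a symplectic resolution of
$\overline{O_i}$. The bundle is trivial, because the stabilizer of a
point in $\prod_{l\neq i}G_l$ acts trivially on the dense subset $O_i$ of
$Y_i$. Lemma \ref{qproj}, applied to an index $l\neq i$, shows that $Y_i$
is projective over $\overline{O_i}$. By \cite{F1}, it is a Springer
resolution $T^*(G_i/P_i)$. Put $Y=\prod Y_i$.

Fix $i$. Over $\{x_i\neq0\}\subset\overline O$, both $\hat Z$ and $Y$ are
crepant resolutions, so they are isomorphic in codimension one. Take an
ample line bundle on this part of $\hat Z$. Its strict transform is the
restriction of a line bundle $A_1\boxtimes\dots\boxtimes A_k$ on $Y$. The
two resolutions coincide along the fibres $Y_l$ above. So $A_l$ is ample
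on $Y_l$ for $l\neq i$, and $A_i$ is ample on the complement of the zero
section in $Y_i$. The strict transform is therefore ample, and the two
resolutions are isomorphic over $\{x_i\neq0\}$. As $i$ is arbitrary,
$Z=\P(T^*\prod G_i/P_i)$.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{main}
Let $O$ be a nilpotent orbit of dimension $2n+2\geq4$ in a semi-simple Lie
algebra $\g$. Let $\Sigma\subset\P(O)$ be a closed algebraic subset with
$\dim\Sigma<n$, and let $Z$ be a contact compactification of
$\P(O)\setminus\Sigma$. Assume one of the following:

(i) $Z$ is K\"ahler;

(ii) $\overline O\setminus O$ has codimension at least $4$ in
$\overline O$, or $n=1$;

(iii) the vector fields defined by $\g$ extend holomorphically to $Z$.

\noindent
Then $Z$ is a projective contact resolution of $\P(\overline O)$. Either
$Z=\P(\widetilde O)$, or $Z\to\P(\overline O)$ is the projectivisation of
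a birational Springer map $T^*(G/P)\to\overline O$.
\end{Thm}

\begin{proof}
Let $F$ be the union of $\widetilde O\setminus O$ and the cone over
$\Sigma$. This cone has dimension at most $N-1$, so $F$ is thin by Lemma
\ref{thin}.

In case (i), $Z$ is K\"ahler and Moishezon, hence projective, and Theorem
\ref{proj} applies.

In case (ii), suppose that $E\neq\emptyset$. Lemma \ref{IJ} gives an
irreducible $S\subset F$ with $\dim S=N+r(S)-1$ and $1\leq r(S)\leq N-2$.
In particular $n>1$. Since $\dim S\geq N$, we have
$S\subset\widetilde O\setminus O$. Lemma \ref{thin} and (\ref{lin}) then
give $\dim S\leq N-2+r(S)$, a contradiction. So Proposition \ref{flow}
applies.

In case (iii), contracting the vector fields with the contact form shows
that the linear functions on $\g$ are regular on $\hat Z$. The ring
$\C[\widetilde O]$ is integral over the algebra they generate. So $D$ and
$E$ are empty, and Proposition \ref{flow} applies again.

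In all cases $Z$ is a contact resolution, and it is projective by
Proposition \ref{auto}. If $\P(\widetilde O)$ is smooth, the crepant map
$Z\to\P(\widetilde O)$ is an isomorphism. Otherwise it is a projectivised
Springer map by Theorem 4.5 of \cite{F2}.
\end{proof}

For simple $\g$, the variety $\P(\widetilde O)$ is smooth exactly when $O$
is minimal or is the orbit of dimension $8$ in $G_2$ (\cite{B1}; see
\cite{F2}, Proposition 2.2). So the list in Corollary 4.6 of \cite{F2} is
already the list of orbits which can be compactified.

\begin{Cor}
Let $\g$ be simple, and let $O$ and $\Sigma$ be as in Theorem \ref{main}.
Then $\P(O)\setminus\Sigma$ has a projective contact compactification if
and only if $O$ is minimal, or $O$ is the orbit of dimension $8$ in $G_2$,
or $\overline O$ has a Springer resolution.
\end{Cor}

Remark 5.1 of \cite{F2} gives two kinds of symplectic resolutions of
$\overline O\setminus\{0\}$ which do not extend to $\overline O$, and asks
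whether there are others. There are none, even among analytic resolutions.

\begin{Cor}\label{question}
Let $O$ be a non-zero nilpotent orbit in a simple Lie algebra. Suppose
that $O$ is neither a minimal orbit outside type $A$ nor the orbit of
dimension $8$ in $G_2$. Then every symplectic resolution of
$\overline O\setminus\{0\}$ by a proper bimeromorphic holomorphic map is
the restriction of a Springer resolution of $\overline O$.
\end{Cor}

\begin{proof}
For a minimal orbit of type $A$, the resolution is the identity of $O$,
and it extends to the cotangent bundle of a projective space. In the
other cases $\P(\widetilde O)$ is singular. Let $Y$ be the resolution.
The contraction of $\omega$ with the Euler vector field pulls back to a
holomorphic one-form on $Y$. The vector field dual to this form lifts the
Euler field, and it is complete by properness. So the $\C^*$-action lifts
to a free and proper action on $Y$. The quotient is a contact resolution
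$Z$ of $\P(\overline O)$ with $\hat Z=Y$. Now apply Theorem
\ref{main}(iii).
\end{proof}

\begin{Rque}\label{sharp}\upshape
The bound on $\dim\Sigma$ is sharp for every orbit with a Springer
resolution $T^*M\to\overline O$. Let $M'$ be the blow-up of $M=G/P$ at a
point $m$, and put $\Sigma=\P(O)\cap\P(T_m^*M)$. Then $\dim\Sigma=n$, and
$\P(T^*M')$ is a projective contact compactification of
$\P(O)\setminus\Sigma$. On a line in the exceptional divisor, $TM'$ has
the quotient $\cO(-1)$. So the contact line bundle is not nef, and
$\P(T^*M')$ is not a contact resolution. The cone over this $\Sigma$ is
Lagrangian. In cases (i) and (iii), the proof of Theorem \ref{main} works
for any $\Sigma$ whose cone contains no coisotropic subvariety of $O$.
\end{Rque}

\begin{Rque}\label{open}\upshape
We do not know whether Theorem \ref{main} holds without any of (i)--(iii).
A counterexample would be a non-projective Moishezon manifold of dimension
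at least five, to which the action of $G$ does not extend. By Lemma
\ref{IJ} and Proposition \ref{flow}, the set $E$ would be non-empty, and
the general point of each of its components would lie over an orbit of
codimension two. Can this happen?
\end{Rque}

\begin{thebibliography}{KPSW}

\bibitem[Ar]{Ar} M. Artin, {\em Algebraization of formal moduli II},
Ann. of Math. 91 (1970), 88--135.

\bibitem[B1]{B1} A. Beauville, {\em Fano contact manifolds and nilpotent
orbits}, Comment. Math. Helv. 73 (1998), 566--583.

\bibitem[B2]{B2} A. Beauville, {\em Symplectic singularities}, Invent.
Math. 139 (2000), 541--549.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan,
{\em Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BF]{BF} M. Brion, B. Fu, {\em Symplectic resolutions for conical
symplectic varieties}, arXiv:1310.8193.

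\bibitem[Dr]{Dr} V. Drinfeld, {\em On algebraic spaces with an action of
$\mathbb G_m$}, arXiv:1308.2604.

\bibitem[El]{El} R. Elkik, {\em Singularit\'es rationnelles et
d\'eformations}, Invent. Math. 47 (1978), 139--147.

\bibitem[F1]{F1} B. Fu, {\em Symplectic resolutions for nilpotent orbits},
Invent. Math. 151 (2003), 167--186.

\bibitem[F2]{F2} B. Fu, {\em Contact resolutions of projectivised
nilpotent orbit closures}, arXiv:math/0602088.

\bibitem[F3]{F3} B. Fu, {\em The classification of Fano contact manifolds
revisited}, arXiv:2611.01423.

\bibitem[HLW]{HLW} Z. Hu, K. Liu, X. Wan, {\em Transverse rational curves
and the homogeneity of contact Fano manifolds}, arXiv:2610.38736.

\bibitem[Hu]{Hu} D. Huybrechts, {\em Birational symplectic manifolds and
their deformations}, J. Differential Geom. 45 (1997), 488--513.

\bibitem[Ka]{Ka} D. Kaledin, {\em Symplectic singularities from the Poisson
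point of view}, J. Reine Angew. Math. 600 (2006), 135--156.

\bibitem[Ke]{Ke} S. Kebekus, {\em Pull-back morphisms for reflexive
differential forms}, Adv. Math. 245 (2013), 78--112; arXiv:1210.3255.

\bibitem[KPSW]{KPSW} S. Kebekus, T. Peternell, A. Sommese,
J. Wi\'sniewski, {\em Projective contact manifolds}, Invent. Math. 142
(2000), 1--15.

\bibitem[N1]{N1} Y. Namikawa, {\em Flops and Poisson deformations of
symplectic varieties}, Publ. RIMS 44 (2008), 259--314.

\bibitem[N2]{N2} Y. Namikawa, {\em Birational geometry for nilpotent
orbits}, arXiv:1002.2821.

\bibitem[OA]{OA} OpenAI, {\em Contact Fano manifolds and the
LeBrun--Salamon conjecture}, preprint, 2026, github.com/openai/math.

\bibitem[Pa]{Pa} D. Panyushev, {\em Rationality of singularities and the
Gorenstein property for nilpotent orbits}, Funct. Anal. Appl. 25 (1991),
225--226.

\bibitem[Sm]{Sm} R. \'Smiech, {\em Singular contact varieties},
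arXiv:2212.07930.

\bibitem[St]{St} {\em The Stacks Project}, stacks.math.columbia.edu.

\bibitem[Su]{Su} H. Sumihiro, {\em Equivariant completion}, J. Math. Kyoto
Univ. 14 (1974), 1--28.

\end{thebibliography}
\end{document}
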